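\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\re}{\mathbb R}
\newcommand{\Po}{{\rm Po}}

\begin{document}

\title{A Fourier proof of the local limit approximation\\
for Markov population processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi_n$ be the equilibrium distribution of a density dependent Markov process
on the integers, with size parameter~$n$ and with jumps having moments of
order~$2+\alpha$. Socoll and Barbour showed that a translated Poisson distribution
approximates the point probabilities of~$\Pi_n$ to within
$O(n^{-(1+\alpha)/2}\sqrt{\log n})$. We give a short, self-contained proof, which
also removes the logarithm. The two characteristic functions nearly solve the same
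difference equation, and the triangle inequality shows that this equation is stable.
\end{abstract}

\noindent{\it Keywords:} Markov population process; equilibrium distribution;
local limit theorem; translated Poisson distribution; characteristic function

\section{Introduction}

A density dependent Markov population process whose drift has a single attracting
point is approximately normal in equilibrium, when the typical population size~$n$
is large (Barbour, 1980). Socoll \& Barbour (2010) [SB1] sharpened this to an
approximation in total variation by a translated Poisson distribution, with error
$O(n^{-\alpha/2})$ when the jumps have $2+\alpha$ moments. In the companion paper
Socoll \& Barbour (2009) [SB2], they bounded the error in the point probabilities by
$O(n^{-(1+\alpha)/2}\sqrt{\log n})$. Their proof first establishes that the
equilibrium distribution is smooth, using two comparisons of measures on path space
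(one in each paper) and a martingale concentration inequality. The smoothness is then
used to bound the many error terms that arise in the Stein--Chen method. The later
general approaches to local approximation of R\"ollin \& Ross (2015) and Barbour,
R\"ollin \& Ross (2019) also require a separate smoothness estimate. We know of no
other proof of the theorem of~[SB2].

Here we prove that theorem under the same assumptions, and without the factor
$\sqrt{\log n}$. No smoothness estimate and no Stein factors are needed. The process
enters only through its balance equations and one moment bound, which is proved in the
Appendix.

Comparing two characteristic functions by way of an approximate differential equation
is the idea of Tikhomirov (1980); see Arras, Mijoule, Poly \& Swan (2016) for a general
account. Exponential test functions are also a familiar tool for stationary processes,
as in the transform method of Hurtado-Lange \& Maguluri (2020). For a local theorem,
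however, all frequencies up to~$\pi$ have to be controlled, and the differential
equation that arises here may be singular away from the origin. We therefore replace
the derivative by a difference with step~$K/n$, for a large constant~$K$. In Section~2,
the resulting operator is shown to be stable over the whole range of frequencies at
once. In Section~3, it is applied to the two characteristic functions, and the theorem
follows.

\subsection*{Preliminaries}

The setting is that of~[SB2]. The process $Z_n(\cdot)$ is an irreducible Markov chain
on~$\bZ$ in continuous time, which jumps from $k$ to~$k+j$ at rate $n\lambda_j(k/n)$.
Throughout, $j$ ranges over $\bZ\setminus\{0\}$. Write
\[
  F(z) := \sum_j j\lambda_j(z), \qquad \sigma^2(z) := \sum_j j^2\lambda_j(z).
\]
The assumptions are as follows.

\medskip\noindent
{\bf A1:} $F$ has a unique zero~$c$, which is attracting: $F'(c)<0$, and
$(z-c)F(z)<0$ for $z\ne c$. Also $\mu_\eta := \inf_{|z-c|\ge\eta}|F(z)|>0$ for every
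$\eta>0$.

\smallskip\noindent
{\bf A2:} $\lambda_j(z)\le c_j(1+|z-c|)$ for all $z$ and~$j$, where
$s_\alpha := \sum_j |j|^{2+\alpha}c_j<\infty$ for some $\alpha\in(0,1]$.

\smallskip\noindent
{\bf A3:} There are $\varepsilon>0$, $\delta\in(0,1]$ and a set $J\ni1$ such that, on
$|z-c|\le\delta$, we have $\lambda_j(z)\ge\varepsilon\lambda_j(c)>0$ if $j\in J$, and
$\lambda_j(z)=0$ if $j\notin J$.

\smallskip\noindent
{\bf A4:} On $|z-c|\le\delta$, each $\lambda_j$ is of class~$C^2$, with
$|\lambda_j'(z)|\le L_1\lambda_j(c)$ and $|\lambda_j''(z)|\le L_2|j|\lambda_j(c)$ for
constants $L_1$ and~$L_2$.

\medskip\noindent
The sign of~$F$ in~A1 is left implicit in [SB1] and~[SB2]. It is automatic if $F$ is
continuous, and it is used as part of~A1 in the proof that an equilibrium exists
[SB1, Theorem~2.1]. Without it, the process could be transient.

Put
\[
  \beta := -F'(c) = -\sum_j j\lambda_j'(c), \qquad v_c := \frac{\sigma^2(c)}{2\beta},
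\]
where A2 and~A4 justify the termwise differentiation. The letter~$C$, and the constants
implied by $O(\cdot)$, depend only on the functions~$\lambda_j$ and the constants
in A1--A4.

\begin{theorem}\label{main}
Suppose that A1--A4 hold. Then, for all $n$ large enough, $Z_n(\cdot)$ has an
equilibrium distribution~$\Pi_n$, and
\[
  \sup_{k\in\bZ}\bigl|\Pi_n(k+\lfloor nc\rfloor)-\Po(nv_c)\{k+\lfloor nv_c\rfloor\}\bigr|
  \ \le\ Cn^{-(1+\alpha)/2}.
\]
\end{theorem}

\noindent
The left side is at most~$1$, so any smaller~$n$ for which $\Pi_n$ exists can be
included by increasing~$C$. Thus Theorem~\ref{main} contains [SB2, Theorem~1.1].
From now on, $n$ is taken to be large.

Let $Z\sim\Pi_n$ and $N\sim\Po(nv_c)$, and define
\[
  Y := Z-nc, \qquad X := Y/n, \qquad Y' := N-\lfloor nv_c\rfloor+\lfloor nc\rfloor-nc .
\]
Let $\varphi$ and~$\psi$ be the characteristic functions of $Y$ and~$Y'$. Both variables
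take values in $\bZ-nc$, so Fourier inversion shows that the supremum in
Theorem~\ref{main} is at most~$\Delta/\pi$, where
\[
  \Delta := \int_0^\pi|\varphi(\theta)-\psi(\theta)|\,d\theta .
\]
It is $\Delta$ that we shall bound. With
\[
  \omega(x) := \min\{x^2,|x|\}, \qquad q := 1+\alpha/2,
\]
Lemma~\ref{moment} in the Appendix shows that $\Pi_n$ exists, and that
\begin{equation}\label{mom}
  \ex\{\omega(X)^q\}\le Cn^{-q}.
\end{equation}
Hence $\ex\,\omega(X)\le C/n$ and, since $|x|\le\omega(x)+\omega(x)^{1/2}$, also
$\ex|Y|\le C\sqrt n$.

For $0<\theta\le\pi$, set
\[
  A(\theta) := -\sum_j\lambda_j(c)\,\frac{e^{ij\theta}-1}{\theta}, \qquad
  B(\theta) := -\sum_j\lambda_j'(c)\,\frac{e^{ij\theta}-1}{i\theta}.
\]
Let $K>0$ be a constant, to be specified in~\eqref{K}, and let $t := K/n$. The operator
on which the proof rests is
\[
  (Tf)(\theta) := KA(\theta)f(\theta)+B(\theta)\{f(\theta)-f(\theta-t)\},
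  \qquad 0<\theta\le\pi.
\]
It appears when the rates are linearized about~$c$ using, in place of~$x$, the function
\[
  w(x) := \frac{1-e^{-iKx}}{iK}.
\]

\begin{lemma}\label{identity}
The remainders $\rho_j(x) := \lambda_j(c+x)-\lambda_j(c)-\lambda_j'(c)w(x)$ satisfy
$|\rho_j(x)|\le C|j|c_j\,\omega(x)$ for all $x$ and~$j$, and
\[
  (T\varphi)(\theta) = K\sum_j\frac{e^{ij\theta}-1}{\theta}\,
      \ex\{\rho_j(X)e^{i\theta Y}\}, \qquad 0<\theta\le\pi .
\]
\end{lemma}

\begin{proof}
Note that $\lambda_j(c)\le c_j$. For $|x|\le\delta$, the bound on~$\rho_j$ follows from
Taylor's theorem, A4 and $|w(x)-x|\le Kx^2/2$. For $|x|>\delta$, we use A2, A4 and
$|w(x)|\le|x|$ to obtain $|\rho_j(x)|\le c_j\{2+(1+L_1)|x|\}\le Cc_j\,\omega(x)$.

Now multiply the balance equation for~$\Pi_n$ at the state~$k$ by $e^{i\theta(k-nc)}$,
and add over~$k$. The sums converge absolutely, by~A2 and because $\ex|X|<\infty$, and
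they give
\[
  \sum_j(e^{ij\theta}-1)\,\ex\{\lambda_j(c+X)e^{i\theta Y}\} = 0 .
\]
Substitute $\lambda_j(c+X)=\lambda_j(c)+\lambda_j'(c)w(X)+\rho_j(X)$, observe that
\[
  \ex\{w(X)e^{i\theta Y}\} = \frac{\varphi(\theta)-\varphi(\theta-t)}{iK},
\]
and multiply by~$K/\theta$.
\end{proof}

It remains to show that $f$ is small whenever $Tf$ and the initial values of~$f$ are
small, and then to estimate $T\varphi$ and~$T\psi$.

\section{Stability of the difference equation}

We begin with the coefficients of~$T$. Let $a := 2\lambda_1(c)/\pi^2$, which is positive
by~A3, and let $b := L_1\sigma^2(c)/2$. Then, for $0<\theta\le\pi$,
\begin{equation}\label{AB}
  {\rm Re}\,A(\theta)\ge a\theta, \qquad |B(\theta)-\beta|\le b\theta, \qquad
  |A(\theta)-\beta v_c\theta|\le s_\alpha\theta^{1+\alpha}.
\end{equation}
For the first inequality, keep only the term $j=1$ in
$\sum_j\lambda_j(c)(1-\cos j\theta)$, and use $1-\cos\theta\ge2\theta^2/\pi^2$. The
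second follows from $|e^{iy}-1-iy|\le y^2/2$ and~A4. The third follows from
$|e^{iy}-1-iy+y^2/2|\le|y|^{2+\alpha}$, because $F(c)=0$ and $\sigma^2(c)=2\beta v_c$.

We now fix
\begin{equation}\label{K}
  K := \max\{3,\,(\beta+2b+\pi b)/a\},
\end{equation}
and introduce the weight
\[
  u(\theta) := \frac1{\theta+n^{-1/2}}, \qquad \theta\ge0 .
\]

\begin{lemma}\label{stable}
If $n\ge K^2$, then every continuous function $f\colon[-t,\pi]\to\mathbb C$ satisfies
\[
  \frac12\int_0^\pi|f|\,d\theta\ \le\ \frac K{\sqrt n}\,\sup_{[-t,0]}|f|
      +\frac1\beta\int_0^\pi u\,|Tf|\,d\theta .
\]
\end{lemma}

\begin{proof}
By \eqref{AB} and~\eqref{K}, we have $|B(\theta)|\le\beta+b\theta$ and
\[
  {\rm Re}\,\{KA(\theta)+B(\theta)\}\ \ge\ \beta+(Ka-b)\theta\ \ge\ (\beta+b\theta)(1+\theta).
\]
Since $\{KA(\theta)+B(\theta)\}f(\theta)=B(\theta)f(\theta-t)+(Tf)(\theta)$, it follows that
\begin{equation}\label{contract}
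  (1+\theta)|f(\theta)|\ \le\ |f(\theta-t)|+\beta^{-1}|(Tf)(\theta)|,
  \qquad 0<\theta\le\pi.
\end{equation}
Multiply by~$u(\theta)$ and integrate. Because $u\le\sqrt n$,
\[
  \int_0^\pi u(\theta)|f(\theta-t)|\,d\theta\ \le\ t\sqrt n\,\sup_{[-t,0]}|f|
     +\int_0^\pi u(\theta+t)|f(\theta)|\,d\theta .
\]
When the last integral is taken to the left side, the coefficient of~$|f(\theta)|$
there becomes
\[
  (1+\theta)u(\theta)-u(\theta+t)\ =\ \theta u(\theta)+t\,u(\theta)u(\theta+t).
\]
If $\theta\ge n^{-1/2}$, the first term on the right is at least~$1/2$. If
$\theta<n^{-1/2}$, the second is at least $t(\sqrt n/2)(\sqrt n/3)=K/6\ge1/2$, since
$t\le n^{-1/2}$.
\end{proof}

\section{The local limit approximation}

We now estimate the integral on the right side of Lemma~\ref{stable} for each of the two
characteristic functions. For~$\psi$, this is a direct calculation.

\begin{lemma}\label{poisson}
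We have
\[
  \int_0^\pi|\psi|\,d\theta\le Cn^{-1/2}
  \qquad\mbox{and}\qquad
  \int_0^\pi u\,|T\psi|\,d\theta\le Cn^{-(1+\alpha)/2}.
\]
\end{lemma}

\begin{proof}
Since $Y'=N-nv_c+r$ for a constant~$r$ with $|r|<1$,
\[
  \psi(\theta)=\exp\{nv_c(e^{i\theta}-1-i\theta)+ir\theta\}.
\]
Thus $|\psi(\theta)|\le\exp\{-2nv_c\theta^2/\pi^2\}$ on $[0,\pi]$, which gives the first
bound. Next, because $nt=K$, we have, uniformly on $[0,\pi]$,
\begin{align*}
  \frac{\psi(\theta-t)}{\psi(\theta)}
   &= \exp\{nv_c[e^{i\theta}(e^{-it}-1)+it]-irt\}\\
   &= \exp\{-iKv_c(e^{i\theta}-1)+O(n^{-1})\}
    \ =\ 1+Kv_c\theta+O(\theta^2+n^{-1}).
\end{align*}
Together with~\eqref{AB}, this yields
\[
  \frac{(T\psi)(\theta)}{\psi(\theta)}
   = K\{A(\theta)-v_c\theta B(\theta)\}+O(\theta^2+n^{-1})
   = O(\theta^{1+\alpha}+n^{-1}).
\]
As $u\le\sqrt n$, the second integral in the lemma is at most
\[
  C\sqrt n\int_0^\infty(\theta^{1+\alpha}+n^{-1})\,e^{-2nv_c\theta^2/\pi^2}\,d\theta
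  \ =\ O(n^{-(1+\alpha)/2}+n^{-1}). \qedhere
\]
\end{proof}

For~$\varphi$, Lemma~\ref{identity} and~\eqref{mom} immediately give $|T\varphi|\le C/n$,
and hence $\int_0^\pi u|T\varphi|\,d\theta=O(n^{-1}\log n)$. This is already enough if
$\alpha<1$. To cover $\alpha=1$ as well, we use the classical Hausdorff--Young inequality
(Katznelson, 2004, Section~IV.2): if $1<q\le2$ and $1/q+1/q'=1$, then, for any summable
sequence~$(a_k)$,
\begin{equation}\label{HY}
  \Bigl(\frac1{2\pi}\int_{-\pi}^\pi\Bigl|\sum_{k\in\bZ}a_ke^{ik\theta}\Bigr|^{q'}d\theta\Bigr)^{1/q'}
  \ \le\ \Bigl(\sum_{k\in\bZ}|a_k|^q\Bigr)^{1/q}.
\end{equation}

\begin{lemma}\label{equil}
We have $\displaystyle\int_0^\pi u\,|T\varphi|\,d\theta\le C(n^{-1}+n^{-1/2}\Delta)$.
\end{lemma}

\begin{proof}
Let $p := \sup_k\Pi_n(k)$. By Fourier inversion and Lemma~\ref{poisson},
\begin{equation}\label{p}
  p\ \le\ \int_0^\pi|\varphi|\,d\theta\ \le\ Cn^{-1/2}+\Delta .
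\end{equation}
Take any function~$h$ with $|h|\le\omega$, and put $a_k := h(k/n-c)\Pi_n(k)$, so that
$|\ex\{h(X)e^{i\theta Y}\}|=|\sum_ka_ke^{ik\theta}|$. With $q=1+\alpha/2$ as
in~\eqref{mom},
\[
  \sum_k|a_k|^q\le p^{q-1}\ex\{\omega(X)^q\}\le Cp^{q-1}n^{-q}
  \qquad\mbox{and}\qquad
  \int_0^\pi u^q\,d\theta\le\frac{n^{(q-1)/2}}{q-1}.
\]
H\"older's inequality and~\eqref{HY} therefore give
\[
  \int_0^\pi u(\theta)\,\bigl|\ex\{h(X)e^{i\theta Y}\}\bigr|\,d\theta
  \ \le\ \frac Cn\,(p\sqrt n)^{1-1/q}\ \le\ \frac Cn\,(1+p\sqrt n).
\]
By Lemma~\ref{identity}, each $\rho_j$ is $C|j|c_j$ times such a function~$h$. Since also
$|e^{ij\theta}-1|\le|j|\theta$, the formula for~$T\varphi$ in that lemma shows that
\[
  \int_0^\pi u\,|T\varphi|\,d\theta\ \le\ \frac Cn\,(1+p\sqrt n)\sum_jj^2c_j ,
\]
and we conclude using A2 and~\eqref{p}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{stable} to $f=\varphi-\psi$. On $[-t,0]$,
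\[
  |f|\ \le\ |\varphi-1|+|\psi-1|\ \le\ t\,(\ex|Y|+\ex|Y'|)\ \le\ Cn^{-1/2}.
\]
Since $T$ is linear, Lemmas \ref{poisson} and~\ref{equil} now give
\[
  \Delta\ \le\ C\{n^{-1}+n^{-(1+\alpha)/2}+n^{-1/2}\Delta\}.
\]
As $\Delta\le2\pi$ is finite, the last term can be absorbed into the left side for all
large~$n$. Hence $\Delta=O(n^{-(1+\alpha)/2})$, which proves the theorem.
\end{proof}

\noindent{\bf Remark.}
The smoothness of~$\Pi_n$ was not needed above, but it can be read off
from~\eqref{contract}. Taking $f=\varphi$ there, and integrating without a weight, gives
$\int_0^\pi\theta|\varphi(\theta)|\,d\theta\le t+C/n$. Fourier inversion then shows that
$\sup_k|\Pi_n(k+1)-\Pi_n(k)|=O(n^{-1})$, which removes the factor $\sqrt{\log n}$ from
[SB2, Theorem~2.3] too.

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\section*{Appendix}

It remains to prove~\eqref{mom}. The argument is the usual Foster--Lyapounov one
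(Meyn \& Tweedie, 1993), and the choice of Lyapounov function is taken from~[SB1].

\begin{lemma}\label{moment}
Suppose that A1 and~A2 hold. Then, for all $n$ large enough, $Z_n(\cdot)$ is
non-explosive and positive recurrent, and $\ex\{\omega(X)^q\}\le Cn^{-q}$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that $xF(c+x)\le-\beta x^2/2$ for $|x|\le\eta$. Then~A1 gives
$xF(c+x)\le-\kappa\,\omega(x)$ for all~$x$, with $\kappa := \min\{\beta/2,\mu_\eta\}$.
Let $V(x) := |x|^{2+\alpha}$. Since $V''(x)\le6|x|^\alpha$,
\[
  V(x+y)-V(x)\ \le\ (2+\alpha)|x|^\alpha xy+3y^2(|x|^\alpha+|y|^\alpha).
\]
So, by~A2, the generator~$\mathcal A_n$ of $X(s) := n^{-1}Z_n(s)-c$ satisfies
\begin{align*}
  (\mathcal A_nV)(x) &= n\sum_j\lambda_j(c+x)\{V(x+j/n)-V(x)\}\\
   &\le -2\kappa|x|^\alpha\omega(x)+\frac{3s_\alpha}n\,(1+|x|)(|x|^\alpha+n^{-\alpha}).
\end{align*}
Let $R := \max\{1,(12s_\alpha/\kappa)^{1/2}\}$, and let $n\ge R^2$. If
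$|x|\le Rn^{-1/2}$, the last term is at most~$Cn^{-q}$. If $|x|>Rn^{-1/2}$, then
$n^{-\alpha}\le|x|^\alpha$ and $(1+|x|)/n\le2\omega(x)/R^2$, so that the last term is at
most $\kappa|x|^\alpha\omega(x)$. Since $|x|^\alpha\omega(x)\ge\omega(x)^q$, we have in
both cases
\[
  (\mathcal A_nV)(x)\ \le\ -\kappa\,\omega(x)^q+Cn^{-q}.
\]

Start the process in a fixed state, and let $\tau_M$ be the time at which it leaves the
finite set of states with $|x|\le M$. Dynkin's formula, stopped at~$\tau_M$, gives
\[
  M^{2+\alpha}\,\pr[\tau_M\le S]+\kappa\,\ex\int_0^{S\wedge\tau_M}\omega(X(s))^q\,ds
  \ \le\ V(X(0))+CSn^{-q}
\]
for every $S>0$. Letting $M\to\infty$ shows that there is no explosion, and that
\[
  \limsup_{S\to\infty}\frac1S\int_0^S\ex\{\omega(X(s))^q\}\,ds\ \le\ Cn^{-q}.
\]
If the irreducible chain were not positive recurrent, its transition probabilities would
all tend to zero. The left side would then be infinite, because $\omega(x)\to\infty$ as
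$|x|\to\infty$. Hence $\Pi_n$ exists and is the limiting distribution of~$Z_n(s)$, and
Fatou's lemma completes the proof.
\end{proof}

\end{document}
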